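\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Unions of two Euclidean spaces and the double 3-space property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garity, Repov\v{s} and Wright constructed uncountably many contractible 3-manifolds that are the union of two copies of $\RR^3$ meeting in a copy of $\RR^3$, and uncountably many that are not. We show that the condition on the intersection is superfluous: every contractible open 3-manifold that is the union of two copies of $\RR^3$ has this double 3-space property. Using interlacing theory, we then determine exactly which contractible genus one 3-manifolds have the property, by a test on the individual links of any defining sequence.
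\end{abstract}
\maketitle

\section{Introduction}

Gabai \cite{Gab11} discovered that the Whitehead manifold can be covered by two copies of $\RR^3$ that overlap in a copy of $\RR^3$. He asked for a reasonable characterization of the contractible open 3-manifolds with this \emph{double 3-space property}. An earlier example other than $\RR^3$ is due to Glaser \cite{Gla66}; see \cite{Spa18} for the history. Garity, Repov\v{s} and Wright \cite{GRW18} found uncountably many genus one manifolds with the property, built from Gabai Links. They also found uncountably many without it, built from McMillan Links, and showed that these are not unions of two copies of $\RR^3$ at all. They left three questions \cite[Questions 6.1--6.3]{GRW18}:
\begin{enumerate}
\item[1)] Which contractible genus one 3-manifolds have the double 3-space property?
\item[2)] Which contractible 3-manifolds have it?
\item[3)] Can a contractible 3-manifold be the union of two copies of $\RR^3$ without having it?
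\end{enumerate}
We answer the third question in the negative, with no restriction on the manifold.

\begin{theorem}\label{Main}
Suppose that a contractible open 3-manifold $M$ is the union of open sets $U$ and $V$, each homeomorphic to $\RR^3$. Then there is an open set $U'$ such that $M=U'\cup V$ and both $U'$ and $U'\cap V$ are homeomorphic to $\RR^3$.
\end{theorem}

This gives an answer to the second question: the manifolds with the double 3-space property are exactly the contractible ones that can be covered by two copies of $\RR^3$. For the first question we give a criterion that can be read from a defining sequence. Call a pair of solid tori $T\subset\Int T'$ \emph{1-interlaced} if there are disjoint meridional disks $A$ and $B$ of $T'$ such that some core of $T$ is the union of two arcs, one missing $A$ and the other missing $B$.

\begin{theorem}\label{GenusOne}
For a contractible genus one 3-manifold $M$ with defining sequence $(T_i)$, the following are equivalent.
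\begin{enumerate}[\rm(i)]
\item $M$ has the double 3-space property.
\item $M$ is the union of two open sets homeomorphic to $\RR^3$.
\item The pair $T_i\subset T_{i+1}$ is 1-interlaced for all but finitely many $i$.
\end{enumerate}
\end{theorem}

The results of \cite{GRW18} on which manifolds have the property are special cases; see Corollary \ref{Mixed}. We do not obtain a similar test on defining sequences in higher genus.

The idea of improving the intersections of the cells in a cover goes back at least to Osborne and Stern \cite{OS69}, who treated contractible open manifolds of dimension at least five. Our proof of Theorem \ref{Main} is special to dimension three. We enlarge a ball repeatedly, keeping its boundary in minimal position with respect to a fixed sphere in $V$, and use Haken's finiteness theorem to control the part of the sphere that stays outside the balls. The proof of Theorem \ref{GenusOne} uses the interlacing theory of Ancel and Starbird \cite{AS89} and Wright \cite{Wri89}, which was developed further by Kasprowski and Powell \cite{KP14} and first applied to this problem in \cite{GRW18}.

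\section{Definitions and Preliminaries}

We work in the piecewise-linear category \cite{RS82}. Throughout, $M$ is a contractible open 3-manifold. It is orientable and has one end. By Perelman's proof of the Poincar\'e conjecture \cite{MT07}, it is irreducible. A \emph{ball} is a closed PL 3-ball, and an \emph{open cell} is an open subset of $M$ homeomorphic to $\RR^3$. Every compact subset of an open cell lies in the interior of a ball in that cell, and every sphere in an open cell bounds a ball in that cell.

Every mod 2 2-cycle $z$ in $M$ bounds a unique finite 3-chain. If $K$ is a nonempty compact connected set missing $z$, we say that $z$ \emph{encloses} $K$ if $K$ lies in this chain. Equivalently, a proper ray starting in $K$ has odd intersection number with $z$. This defines a homomorphism $H_2(M-K;\ZZ/2)\to\ZZ/2$, which allows us to use the term for singular cycles as well.

We use the following standard results.
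\begin{itemize}
\item \emph{Brown's Theorem} \cite{Bro61}. The union of balls $B_1,B_2,\dots$ with $B_i\subset\Int B_{i+1}$ is homeomorphic to $\RR^3$.
\item \emph{The Loop Theorem} \cite[Chapter 4]{Hem76}. If a properly embedded two-sided surface in a 3-manifold is incompressible, then each of its components is $\pi_1$-injective.
\item \emph{The Sphere Theorem} \cite[Chapter 4]{Hem76}. If $Y$ is a connected orientable 3-manifold and $G$ is a proper $\pi_1(Y)$-invariant subgroup of $\pi_2(Y)$, then some embedded sphere represents a class outside $G$.
\item \emph{Haken's Finiteness Theorem} \cite[Proposition 1.7]{Hat}, \cite[Theorem III.20]{Jac80}. For each compact orientable irreducible 3-manifold $Y$ there is a number $h(Y)$ with the following property. If $Y$ is cut along finitely many disjoint closed orientable incompressible surfaces, none a sphere, then all but at most $h(Y)$ of the pieces are products of a closed surface with an interval.
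\end{itemize}
The last statement follows from the usual bound on the number of nonparallel surfaces, by deleting surfaces adjacent to product pieces until no such piece remains.

\begin{definition}
For solid tori $T\subset\Int T'$, the \emph{geometric index} is the least number of points in which a meridional disk of $T'$ meets a core of $T$. A \emph{genus one 3-manifold} is a union of solid tori $T_0,T_1,\dots$ such that each $T_i$ lies in $\Int T_{i+1}$ with nonzero geometric index. We call $(T_i)$ a \emph{defining sequence}.
\end{definition}

In a genus one manifold no $T_i$ lies in a ball or in an open cell, and neither does a core of $T_i$ \cite[Theorems 2.6 and 2.7]{GRW18}. If the manifold is contractible, then $T_i$ is null-homotopic in $T_{i+1}$ for infinitely many $i$, since the direct limit of the groups $\pi_1(T_i)\cong\ZZ$ is trivial.

\section{Tight Sequences of Balls}\label{TightSec}

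In this section and the next, $M=U\cup V$, where $U$ and $V$ are open cells. We set
\[X=M-V.\]
The cell $V$ and the closed set $X$ will never change.

\subsection{Admissible Balls}

\begin{definition}
A ball $B\subset M$ is \emph{admissible} if $X\cup B$ lies in an open cell.
\end{definition}

Every ball in $U$ is admissible. The union of an admissible ball and a compact subset of $X$ lies in the interior of an admissible ball. A homeomorphism of $M$ that fixes $X$ takes admissible balls to admissible balls. The next lemma concerns the familiar operations of cutting and enlarging a ball along a disk.

\begin{lemma}\label{Surgery}
Let $B$ be an admissible ball, and let $L\subset\Int B$ be nonempty, compact and connected. Let $\Delta$ be a disk that misses $X\cup L$ and satisfies $\Delta\cap\partial B=\partial\Delta$. Then for one of the two disks $D\subset\partial B$ bounded by $\partial\Delta$, the sphere $D\cup\Delta$ bounds an admissible ball containing $L$ in its interior.
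\end{lemma}

{\sc Proof.}
If $\Delta\subset B$, then $\Delta$ cuts $B$ into two admissible balls, and one of them contains $L$.

Otherwise $\Delta$ cuts a compact piece $C$ from $M-\Int B$. By irreducibility $C$ is a ball, and it meets $B$ in a disk. Hence $B\cup C$ is a ball, and there is a homeomorphism $g$ of $M$ with $g(B)=B\cup C$ that is supported in any given neighborhood of $C$. Since $\Delta$ misses the closed set $X$, we can choose this neighborhood so that it meets $X$ only within $B\cup C$. If $U_1$ is an open cell containing $X\cup B$, then $g(U_1)$ contains $X\cup B\cup C$.
\qed

\begin{lemma}\label{NoCompact}
No nonempty compact subset of $X$ is open in $X$.
\end{lemma}

{\sc Proof.}
Such a subset would have a compact 3-manifold neighborhood $Y$ with $\partial Y\subset V$. The cycle $\partial Y$ bounds a finite mod 2 chain in $V$. This chain must be $Y$, which is impossible because $Y$ meets $X$.
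\qed

\subsection{Construction}\label{Construction}

Fix an admissible ball $B_0$ and a nonempty compact connected polyhedron $K\subset V\cap\Int B_0$. Our aim is to find an admissible ball $B\supset B_0$ such that $K$ lies in a ball in $V\cap\Int B$.

Among the spheres in $V-K$ that enclose $K$ and are transverse to $S_0=\partial B_0$, choose a sphere $\Sigma$ that meets $S_0$ in the fewest circles. If $\Sigma\cap S_0=\emptyset$, then $B_0$ and the ball bounded by $\Sigma$ are nested. The smaller one contains $K$ and lies in $V\cap B_0$, so our aim is achieved by enlarging $B_0$ slightly. \emph{We therefore assume that $\Sigma$ meets $S_0$.} Put
\[N=V-\Int B_0.\]

We construct admissible balls $B_0\subset B_1\subset\cdots$ whose boundaries $S_m$ are transverse to $\Sigma$. Suppose that $B_m$ is given.

\begin{definition}
A \emph{face of stage $m$} is a component $P$ of $\Sigma-\Int B_m$. It is a compact planar surface with nonempty boundary, properly embedded in $M-\Int B_m$. That manifold is simply connected and has one end, so $P$ cuts it into two pieces, exactly one of which is compact. The compact piece $O(P)$ is the \emph{pocket} of $P$, and
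\[A(P)=O(P)\cap S_m\]
is the \emph{base} of $P$. Thus $\partial O(P)=P\cup A(P)$, and $A(P)$ is a planar surface with boundary $\partial P$.
\end{definition}

Note that $M-O(P)$ is connected and unbounded, and that it contains $\Int B_m$. In particular, no cycle in $O(P)$ encloses $K$.

Let $H_m$ be the union of $B_m$ and the pockets of all faces of stage $m$. Two such pockets are nested or disjoint, so $H_m$ is a compact 3-manifold with $\partial H_m\subset S_m\cup\Sigma$. It is the complement of the unbounded component of $M-(B_m\cup\Sigma)$, and so the sets $H_m$ increase with $m$. Put
\[L_m=B_m\cup(X\cap H_m).\]
Since $X$ misses $\Sigma$, we have $L_m\cap\Sigma=B_m\cap\Sigma$ and $X\cap\partial H_m\subset B_m$. The compact set $L_m$ is connected: a nonempty open and closed subset of it missing $B_m$ would lie in $\Int H_m$, contrary to Lemma \ref{NoCompact}.

Consider all admissible balls that contain $L_m$ in their interiors and whose boundaries $S$ are transverse to $\Sigma$. Let $B_{m+1}$ be one for which the pair
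\begin{equation}\label{Complexity}
\bigl(\,|S\cap\partial H_m|,\ |S\cap\Sigma|\,\bigr)
\end{equation}
is lexicographically least, where $|\cdot|$ counts circles. As $S$ misses $B_m$, the circles counted by the first entry are among those counted by the second. This completes the construction.

\begin{lemma}\label{Tight}
For each $m\ge0$ the following hold.
\begin{enumerate}[\rm(a)]
\item No circle of $S_{m+1}\cap\Sigma$ bounds a disk in $\Sigma-B_m$.
\item The surface $S_{m+1}\cap H_m$ is incompressible in $H_m-L_m$.
\item No annulus in $S_{m+1}$ is parallel, across a solid torus in $H_m-L_m$, to an annulus in $\Sigma$ with the same boundary.
\end{enumerate}
\end{lemma}

{\sc Proof.}
Both $\Sigma-B_m$ and $H_m-L_m$ miss $X\cup L_m$.

If (a) fails, apply Lemma \ref{Surgery} to an innermost such disk, and push the disk slightly off $\Sigma$. The circles in which the new sphere meets $\Sigma$ form a proper subset of the old ones, so (\ref{Complexity}) decreases.

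If (b) fails, take a compressing disk $\Delta\subset\Int H_m-L_m$. Each of the two disks in $S_{m+1}$ bounded by $\partial\Delta$ contains a circle of $S_{m+1}\cap\partial H_m$. So Lemma \ref{Surgery} decreases the first entry of (\ref{Complexity}).

If (c) fails, push the whole solid torus across the annulus in $\Sigma$ into a thin collar on the other side. This ambient isotopy fixes $X\cup L_m$. It removes all circles of $S_{m+1}\cap\Sigma$ in the solid torus and creates none, so (\ref{Complexity}) again decreases.
\qed

\begin{lemma}\label{Injective}
Every face is $\pi_1$-injective in $N$. For $m\ge1$, no circle of $S_m\cap\Sigma$ is null-homotopic in $N$.
\end{lemma}

{\sc Proof.}
Suppose $\Sigma-\Int B_0$ has a compressing disk in $N$. Surgery along it gives two spheres in $V-K$, each meeting $S_0$ in fewer circles than $\Sigma$ does. One of them encloses $K$, contrary to the choice of $\Sigma$. So the faces of stage $0$ are $\pi_1$-injective in $N$. By Lemma \ref{Tight}(a), the circles of $S_{m+1}\cap\Sigma$ are essential in the faces of stage $m$. Both assertions follow by induction.
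\qed

\subsection{Folds}

The base of an annular face is either an annulus or a pair of disks. In the first case we call the face a \emph{fold}. The next lemma says that the annular faces of the second kind disappear at the next stage.

\begin{lemma}\label{FoldLemma}
An annular face $f$ of stage $m$ that meets $S_{m+1}$ is a fold.
\end{lemma}

{\sc Proof.}
Suppose that $A(f)$ consists of two disks $D_1$ and $D_2$. Choose a disk $D\subset S_{m+1}$ with $D\cap f=\partial D$. Its boundary is a core of $f$, by Lemma \ref{Tight}(a). Since $D$ misses $B_m$, either $D\subset O(f)$ or $D\cap O(f)=\partial D$.

In the first case $D\subset H_m-L_m\subset N$, contrary to Lemma \ref{Injective}. In the second case, form a sphere from $D$, $D_1$ and the annulus in $f$ between their boundaries. Join $D_1$ to $D_2$ by an arc through the interior of $O(f)$, and close it up by an arc through $\Int B_m$. The resulting loop crosses the sphere exactly once. This is impossible because $M$ is simply connected.
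\qed

\subsection{Regions}

Fix a face $P$ of stage $n$. For $m>n$, a \emph{region of stage $m$ in $O(P)$} is a component $R$ of $O(P)-\Int B_m$. Its boundary is the union of
\[F(R)=R\cap S_m\]
and some faces of stage $m$ contained in $P$. We call these the \emph{faces of $R$}. There are finitely many regions of each stage, and each region of stage $m+1$ lies in a unique region of stage $m$. We record three observations.

First, $R\subset N$, because $X\cap O(P)\subset\Int B_{n+1}$. By Lemma \ref{Injective}, no component of $F(R)$ is a disk.

Second, a sphere in $\Int O(P)$ bounds a ball in $O(P)$, since $M-O(P)$ is connected and unbounded. The connected set $B_m$ does not lie in $O(P)$. It follows that $R$ is irreducible and that $F(R)$ has no closed component.

Third, cut $M-\Int B_m$ along the faces of stage $m$ that lie in $P$. Each face separates, so the pieces are the vertices of a finite tree. Exactly one piece is noncompact, and $R$ is one of the compact pieces. Hence $R$ has exactly one face $e$ whose pocket contains $R$. We call it the \emph{exit} of $R$. The pocket $O(e)$ is the union of $R$ and the pockets of the other faces of $R$, and so
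\begin{equation}\label{Exit}
A(e)=F(R)\ \cup\ \bigcup_{f\ne e}A(f).
\end{equation}
Here $f$ runs over the other faces of $R$. The surfaces $A(f)$ are disjoint, and each meets $F(R)$ exactly in its boundary.

\begin{definition}
A region is \emph{stable} if each of its annular faces is a fold.
\end{definition}

\begin{theorem}[\textbf{Stability Theorem}]\label{Stability}
Let $R_{n+1}\supset R_{n+2}\supset\cdots$ be regions in $O(P)$, where $R_m$ has stage $m$. Then $R_m$ is stable for all but finitely many $m$.
\end{theorem}

{\sc Proof.}
By Lemma \ref{FoldLemma}, it suffices to show that for all but finitely many $m$, every annular face of $R_m$ meets $R_{m+1}$. Write $F_m=F(R_m)$.

\emph{Step 1. The surface $F_{m+1}$ is incompressible in $R_m$, and none of its components is an annulus parallel in $R_m$ into $P$.}
We have $R_m-S_m\subset H_m-L_m$, so the second assertion follows from Lemma \ref{Tight}(c). Suppose that a simple closed curve in the interior of $F_{m+1}$ is null-homotopic in $R_m$. By Lemma \ref{Tight}(b) it bounds a disk in $S_{m+1}\cap H_m$. This disk lies in $N$, so by Lemma \ref{Injective} it contains no circle of $S_{m+1}\cap\Sigma$. Hence it lies in $F_{m+1}$.

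\emph{Step 2. Doubling.}
The circles of the $\partial F_m$, for $m\ge n+2$, are disjoint and essential in the compact planar surface $R_{n+1}\cap P$. They fall into finitely many isotopy classes. Given $r$, choose disjoint annuli in the interior of this surface, one for each class, whose interiors contain $\partial F_m$ for $n+2\le m\le r$. Let $\mathcal A$ be their union, and let $\widehat R$ be the double of $R_{n+1}$ along $\mathcal A$. The annuli are incompressible by Lemma \ref{Injective}, so $\widehat R$ is compact, orientable and irreducible. Its homeomorphism type does not depend on $r$. For $n+2\le m\le r$, let $\widehat R_m$ and $\widehat F_m$ be the preimages of $R_m$ and $F_m$ under the projection $\widehat R\to R_{n+1}$, and put $\widehat R_{n+1}=\widehat R$. Each $\widehat R_m$ is connected, and each $\widehat F_m$ is a closed orientable surface with no sphere component.

We claim that $\widehat F_{m+1}$ is incompressible in $\widehat R_m$ for $n+1\le m<r$. If not, choose a compressing disk that meets $\mathcal A$ in the fewest curves. It does meet $\mathcal A$, by Step 1. The usual disk exchanges would remove any circle of intersection, and any arc that is inessential in $\mathcal A$ cut along $\partial F_{m+1}$, so there are none. An outermost arc therefore cuts off a disk $\delta$ in one copy of $R_m$ that meets $F_{m+1}$ in an arc and meets $\mathcal A$ in a spanning arc of an annulus $A$ between adjacent circles of $\partial F_{m+1}$. Cut $A$ along this arc and attach two parallel copies of $\delta$. The result is a disk with boundary in $F_{m+1}$. Since $F_{m+1}$ is incompressible and $R_m$ is irreducible, the component of $F_{m+1}$ that meets $\delta$ is an annulus parallel to $A$. This contradicts Step 1 and proves the claim.

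By the claim, both $\widehat F_{m+1}$ and $\widehat R_{m+1}$ are $\pi_1$-injective in $\widehat R_m$. By induction, the disjoint surfaces $\widehat F_{n+2},\dots,\widehat F_r$ are $\pi_1$-injective in $\widehat R$.

\emph{Step 3. Counting.}
Suppose that $n+2\le m<r$ and that an annular face $f$ of $R_m$ misses $R_{m+1}$. The two circles of $\partial f$ are isotopic, so $f\subset\mathcal A$. Cut $\widehat R$ along $\widehat F_{n+2}\cup\dots\cup\widehat F_r$, and let $Y_m$ be the piece containing $f$. It is a component of the closure of $\widehat R_m-\widehat R_{m+1}$, so different values of $m$ give different pieces. Since $\widehat R_m$ is connected, $\partial Y_m$ contains a component of $\widehat F_{m+1}$.

Suppose that $Y_m$ is the product of a closed surface with an interval. Then both circles of $\partial f$ lie in the other boundary component of $Y_m$. So a spanning arc $\lambda$ of $f$ is homotopic, with endpoints fixed, into $\widehat F_m$. Projecting, we see that $\lambda$ is homotopic in $R_{n+1}$ to a path $\lambda'$ in $F_m$ that joins two different boundary circles. The double of $\lambda'$ is a loop in $\widehat F_m$ that has odd intersection number with each of these circles, so it is essential in $\widehat F_m$. But both of its halves are homotopic to $\lambda$, so it is null-homotopic in $\widehat R$. This contradicts Step 2.

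Thus $Y_m$ is not a product. By Haken's Finiteness Theorem there are at most $h(\widehat R)$ such values of $m$, and this bound is independent of $r$.
\qed

\section{Unions of Two Open Cells Satisfy the Double 3-space Property}

\subsection{Substitutes for Faces}

We keep the notation of Section \ref{TightSec}. The sphere $\Sigma$ need not lie in any $B_r$. We will instead replace the faces that remain outside by planar surfaces that do lie in some $B_r$.

\begin{definition}
A \emph{substitute} for a face $P$ is a map
\[Q\longrightarrow O(P)\cap V\cap B_r,\]
for some $r$, where $Q$ is a compact planar surface, possibly disconnected, and $\partial Q$ is taken homeomorphically onto $\partial P$.
\end{definition}

\begin{lemma}\label{AnnulusSub}
Every annular face has a substitute that is an annulus.
\end{lemma}

{\sc Proof.}
Let $P$ be an annular face of stage $n$. All faces contained in $P$ are annuli, by Lemma \ref{Tight}(a). Let $R$ be a stable region in $O(P)$. In (\ref{Exit}) the surfaces $A(e)$ and $A(f)$ are all annuli, so $\chi(F(R))=0$. Since $F(R)$ is planar and has no disk component, it is a union of annuli.

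The regions in $O(P)$, ordered by inclusion, form a forest with finitely many vertices at each stage. By the Stability Theorem, every infinite descending path in it contains a stable region. By K\"onig's Lemma, there is an $r>n$ such that every region of stage $r$ lies in a stable region of stage at most $r$. Let $R^1,\dots,R^s$ be the maximal stable regions of stage at most $r$, where possibly $s=0$. They are disjoint, and $O(P)-\bigcup R^i\subset B_r$. Now consider
\[\Bigl(P-\bigcup_i R^i\Bigr)\ \cup\ \bigcup_i F(R^i).\]
This is a compact surface in $O(P)\cap V\cap B_r$ with boundary $\partial P$. It consists of annuli joined along their boundary circles. Its component that meets $\partial P$ is therefore an annulus with boundary $\partial P$.
\qed

\medskip

We turn to the other faces. For $m\ge1$, the circles of $S_{m+1}\cap\Sigma$ cut the faces of stage $m$ into pieces none of which is a disk. So the integers $\chi(\Sigma-\Int B_m)\le0$ are nondecreasing, and hence eventually constant. From then on, each face of negative Euler characteristic contains such a face of the next stage. The number of these faces is then nondecreasing and bounded, so it too is eventually constant.

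Consequently there is a stage $n_0\ge1$ with the following property. Each non-annular face of stage $n_0$ is the first term of a sequence
\begin{equation}\label{Chain}
P_{n_0}\supset P_{n_0+1}\supset P_{n_0+2}\supset\cdots
\end{equation}
in which $P_m$ is the only non-annular face of stage $m$ contained in $P_{n_0}$.

\begin{lemma}\label{ChainSub}
In each sequence {\rm(\ref{Chain})}, some $P_m$ has a substitute.
\end{lemma}

{\sc Proof.}
Near $P_m$, the pocket $O(P_m)$ lies on one of the two sides of $\Sigma$. One side occurs for infinitely many $m$. Let $n$ be one of these indices. For $m>n$, let $R_m$ be the region of stage $m$ in $O(P_n)$ that has $P_m$ as a face. These regions are nested. By the Stability Theorem, we can choose $m>n$ so that $R_m$ is stable and $O(P_m)$ lies on the same side of $\Sigma$ as $O(P_n)$. Then $R_m\subset O(P_m)$, so $P_m$ is the exit of $R_m$.

Every other face $f$ of $R_m$ is an annulus, and hence a fold. By (\ref{Exit}), the planar surface $A(P_m)$ is the union of $F(R_m)$ and the annuli $A(f)$. Remove each $A(f)$ and glue in an annular substitute for $f$, given by Lemma \ref{AnnulusSub}. The core of $A(f)$ separates its component of $A(P_m)$, so the resulting surface is still planar. We have $F(R_m)\subset O(P_m)\cap V\cap B_m$ and $O(f)\subset O(P_m)$. Thus we obtain a substitute for $P_m$.
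\qed

\begin{theorem}[\textbf{Engulfing Theorem}]\label{Engulfing}
Let $B_0$ be an admissible ball, and let $K$ be a nonempty compact connected polyhedron in $V\cap\Int B_0$. Then there are an admissible ball $B\supset B_0$ and a ball $E$ with $K\subset E\subset V\cap\Int B$.
\end{theorem}

{\sc Proof.}
As in Section \ref{Construction}, we may assume that $\Sigma$ meets $S_0$. Form a finite collection $\mathcal P$ of disjoint faces as follows. Include all annular faces of stage $n_0$. For each sequence (\ref{Chain}), choose $m$ as in Lemma \ref{ChainSub} and include all faces of stage $m$ contained in $P_{n_0}$. Every member of $\mathcal P$ has a substitute. For $r$ large, $B_r$ contains the images of these substitutes, together with the part of $\Sigma$ outside the members of $\mathcal P$.

Remove the members of $\mathcal P$ from $\Sigma$ and glue in their substitutes. This gives a closed surface $\Sigma'$ and a map
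\[\Sigma'\longrightarrow (V\cap B_r)-K.\]
The graph dual to the cutting circles in $\Sigma$ is a tree. The corresponding graph for $\Sigma'$ is obtained by splitting some vertices of this tree, so it is a forest. All the pieces are planar. Hence every component of $\Sigma'$ is a sphere.

A face $P$ and its substitute together form a mod 2 cycle in $O(P)$, and such a cycle does not enclose $K$. Since $\Sigma$ encloses $K$, so does $\Sigma'$, and therefore so does one of its components.

Put $B=B_{r+1}$, and let $Y$ be the component of $(V\cap\Int B)-K$ containing the image of this singular sphere. The classes in $\pi_2(Y)$ that do not enclose $K$ form a proper $\pi_1(Y)$-invariant subgroup. By the Sphere Theorem, some embedded sphere in $Y$ encloses $K$. The ball $E$ that it bounds in $M$ lies in each of the open cells $V$ and $\Int B$.
\qed

\subsection{Main Result}

{\sc Proof of Theorem \ref{Main}.}
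Write $X$ as the union of compact sets $X_1\subset X_2\subset\cdots$, and $V$ as the union of balls $W_1\subset W_2\subset\cdots$. Start with a ball $G_1\subset U\cap V$ and a ball $E_1\subset\Int G_1$. We construct admissible balls $G_i$ and balls $E_i\subset V\cap\Int G_i$ such that
\begin{equation}\label{Induction}
G_i\cup X_i\subset\Int G_{i+1}
\qquad\text{and}\qquad
E_i\cup(G_i\cap W_i)\subset\Int E_{i+1}.
\end{equation}

Given $G_i$ and $E_i$, let $U_i$ be an open cell containing $X\cup G_i$. Then $M=U_i\cup V$. Since $H_1(M)=0$, the Mayer--Vietoris sequence shows that $U_i\cap V$ is connected. So there is a compact connected polyhedron $K\subset U_i\cap V$ whose interior contains $E_i\cup(G_i\cap W_i)$. Choose a ball $B_0\subset U_i$ whose interior contains $G_i\cup X_i\cup K$. It is admissible, and the Engulfing Theorem supplies $G_{i+1}$ and $E_{i+1}$.

Let $U'=\bigcup G_i$. By (\ref{Induction}), $U'$ contains $X$, so $M=U'\cup V$. Each point of $U'\cap V$ lies in some $G_i\cap W_i$, so $U'\cap V=\bigcup E_i$. By Brown's Theorem, $U'$ and $U'\cap V$ are homeomorphic to $\RR^3$.
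\qed

\begin{corollary}
A contractible open 3-manifold has the double 3-space property if and only if it is the union of two open cells. \qed
\end{corollary}

\section{Interlacing Theory and Genus One Manifolds}

The notation of this section is independent of that of the previous two.

\subsection{Interlacing Numbers}

\begin{definition}
Let $A$ and $B$ be disjoint compact sets. Their \emph{interlacing number on a simple closed curve $J$} is the largest $k$ for which there are $2k$ points in cyclic order on $J$ that lie alternately in $A$ and $B$. A \emph{disk system} in a solid torus $T$ is a pair $(A,B)$ of disjoint sets, each a nonempty finite union of disjoint meridional disks. Its \emph{interlacing number in $T$} is its interlacing number on a core that meets each disk once. This depends only on the cyclic order of the boundaries of the disks.
\end{definition}

The first lemma is a form of the basic count in \cite{AS89,Wri89}.

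\begin{lemma}\label{Walk}
Let $(A,B)$ be a disk system with interlacing number $k$ in $T$, and let $J\subset\Int T$ be a simple closed curve that meets every disk of the system. Then the interlacing number of $(A,B)$ on $J$ is at least $k$. It is at least $2k-1$ if $J$ is null-homotopic in $T$.
\end{lemma}

{\sc Proof.}
Keep only $2k$ disks that lie alternately in $A$ and $B$. Their lifts to the universal cover of $T$ form a sequence of separating disks $D_i$, $i\in\ZZ$. If $J$ is essential, then a lift of one circuit of $J$ runs from some $D_i$ to a disk $D_j$ with $|j-i|\ge2k$. It passes through all the disks between them, which gives $2k$ alternating points. If $J$ is null-homotopic, then it lifts to a closed curve that meets some $D_i$ and some $D_j$ with $j-i\ge2k-1$. This curve passes through all the intermediate disks both going out and coming back. That gives $2(2k-1)$ alternating points.
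\qed

\medskip

The next lemma allows us to use disks rather than disks with holes. Compare the proof in \cite[Section 2]{KP14} that the two definitions of the disc replicating function agree.

\begin{lemma}\label{Descend}
Let $T\subset\Int T'$ have nonzero geometric index, let $J\subset\Int T$ be compact, and let $(A,B)$ be a disk system in $T'$. Then there is a disk system $(A',B')$ in $T'$ with the same boundary curves such that $A'\cap J\subset A$, $B'\cap J\subset B$, and each disk of the new system meets $T$ in a nonempty union of meridional disks of $T$.
\end{lemma}

{\sc Proof.}
Consider the systems that have the given boundary curves, satisfy the two inclusions, and are transverse to $\partial T$. Choose one that meets $\partial T$ in the fewest circles. No circle is trivial in $\partial T$, since an innermost one could be removed by a disk exchange away from $J$.

Each disk of the system meets $\partial T$, because the geometric index is nonzero. An innermost subdisk cannot lie outside $T$. Otherwise a regular neighborhood of its union with $T$ would be bounded by a sphere, so $T$ would lie in a ball in $T'$ and have index zero. Hence one circle is a meridian of $T$, and so all of them are.

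Suppose that some component $\Pi$ of $(A'\cup B')-\Int T$ misses $\partial T'$. Capping its boundary circles with disjoint meridional disks of $T$ gives a sphere, which bounds a ball in $\Int T'$. Thus $\Pi$ cuts from $T'-\Int T$ a piece $Y$ that misses $\partial T'$, and $Y\cap\partial T$ is a union of annuli bounded by $\partial\Pi$. Choose $\Pi$ so that $Y$ is minimal. Then $Y$ contains no other component of $(A'\cup B')-\Int T$. Replace $\Pi$ by the annuli $Y\cap\partial T$ and push them slightly into $T$. This splits one vertex of the tree dual to the circles, so the disk containing $\Pi$ becomes a disk with the same boundary, possibly together with some spheres. Discard the spheres. We have added no points of $J$ and have reduced the number of circles, a contradiction.

So the part of each disk outside $\Int T$ is connected. The remaining parts are meridional disks of $T$.
\qed

\medskip

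The last lemma is a sharpening of the argument in \cite[Lemma 5.6]{GRW18}, which produces meridional disks with holes.

\begin{lemma}\label{TwoDisks}
Let $M$ be a contractible genus one manifold with defining sequence $(T_i)$, and suppose that $M$ is the union of open cells $U$ and $V$. Let $\alpha\subset U$ and $\beta\subset V$ be compact subsets of $\Int T_j$. Then $T_j$ has disjoint meridional disks $A$ and $B$ with $A\cap\alpha=\emptyset$ and $B\cap\beta=\emptyset$.
\end{lemma}

{\sc Proof.}
Choose a ball $G\subset U$ whose interior contains $\alpha\cup(T_{j+1}-V)$. Then choose a ball $G'\subset V$ whose interior contains $\beta\cup(T_{j+1}-\Int G)$. We may take $S=\partial G$ and $S'=\partial G'$ transverse to $\partial T_j$. These surfaces have three properties:
\begin{enumerate}[(1)]
\item $S\cap S'\cap T_{j+1}=\emptyset$;
\item $S$ misses $\alpha$, and $S'$ misses $\beta$;
\item every point of $\partial T_j$ is enclosed by $S$ or by $S'$.
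\end{enumerate}

Suppose that a circle of $(S\cup S')\cap\partial T_j$ is trivial in $\partial T_j$. Take an innermost disk $\delta\subset\partial T_j$, say with $\partial\delta\subset S$, and surger $S$ along $\delta$, keeping both resulting spheres. Properties (1) and (2) persist. So does (3): the circle $\partial\delta$ was enclosed by $S'$, and hence so is a neighborhood of $\delta$. After finitely many steps, each of $S$ and $S'$ is a union of disjoint spheres meeting $\partial T_j$ only in essential circles.

If $S$ missed $\partial T_j$, then by (3) all of $\partial T_j$ would be enclosed by $S$, or all of it by $S'$. In either case $T_j$ would lie in a ball, which is impossible. So $S$ meets $\partial T_j$. An innermost disk $A\subset S$ cannot lie outside $T_j$, since $T_j$ would again lie in a ball. Thus $A$ is a meridional disk of $T_j$. In the same way $S'$ contains a meridional disk $B$. The conclusion follows from (1) and (2).
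\qed

\subsection{Main Result on Genus One Manifolds}

{\sc Proof of Theorem \ref{GenusOne}.}
Statements (i) and (ii) are equivalent by Theorem \ref{Main}.

Assume (iii). The construction that follows is modeled on those of \cite{Gab11,GRW18}. Thicken two disjoint meridional disks of a solid torus to disjoint product neighborhoods. Let $P$ be the closure of the complement of the first neighborhood, and $Q$ that of the second. Call $(P,Q)$ a \emph{standard pair}. Both $P$ and $Q$ are balls, their union is the solid torus, and any two standard pairs are ambient isotopic.

Suppose that $T_i\subset T_{i+1}$ is 1-interlaced and that a standard pair $(P_i,Q_i)$ in $T_i$ is given. Take disks $A$ and $B$ and a core of $T_i$ as in the definition. A thin regular neighborhood of this core has a standard pair $(P,Q)$ with $P\cap A=\emptyset$ and $Q\cap B=\emptyset$. By uniqueness of regular neighborhoods, an ambient isotopy of $T_{i+1}$ carries this neighborhood to $T_i$ and $(P,Q)$ to $(P_i,Q_i)$. Thickening the images of $A$ and $B$ slightly gives a standard pair in $T_{i+1}$ with
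\[P_i\subset\Int P_{i+1}\qquad\text{and}\qquad Q_i\subset\Int Q_{i+1}.\]
Start at an index beyond which all pairs are 1-interlaced, and continue inductively. By Brown's Theorem, $\bigcup P_i$ and $\bigcup Q_i$ are open cells. They cover $M$, so (ii) holds.

Now assume (ii), with $M=U\cup V$, and suppose that (iii) fails. Divide a core $J$ of $T_0$ into $2k$ arcs that lie alternately in $U$ and $V$. Let $\alpha$ be the union of the arcs assigned to $U$, and $\beta$ the union of the others. Choose $j$ so that $T_{j-1}\subset T_j$ is not 1-interlaced and so that $T_i$ is null-homotopic in $T_{i+1}$ for at least $k$ indices $i<j-1$.

Lemma \ref{TwoDisks} gives a disk system $(A_j,B_j)$ in $T_j$, consisting of two disks. Given a system $(A_{i+1},B_{i+1})$ in $T_{i+1}$, modify it by Lemma \ref{Descend} and intersect it with $T_i$ to obtain a system $(A_i,B_i)$. At every step $A_i$ misses $\alpha$ and $B_i$ misses $\beta$. Let $k_i$ be the interlacing number of $(A_i,B_i)$ in $T_i$.

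Apply Lemma \ref{Walk} to the modified system in $T_{i+1}$ and a core of $T_i$ that meets each disk of $(A_i,B_i)$ once. It gives $k_i\ge k_{i+1}$ always, and $k_i\ge2k_{i+1}-1$ when $T_i$ is null-homotopic in $T_{i+1}$. Also $k_{j-1}\ge2$, because $k_{j-1}=1$ would show that $T_{j-1}\subset T_j$ is 1-interlaced. So each null-homotopic inclusion with $i<j-1$ increases the interlacing number by at least one, and $k_0\ge k+2$.

By Lemma \ref{Walk} again, $(A_0,B_0)$ has interlacing number at least $k+2$ on $J$. But the $2k$ arcs of $J$ alternately miss $A_0$ and $B_0$, so this number is at most $k$. This contradiction proves (iii).
\qed

\begin{corollary}\label{Mixed}
Suppose that each pair $T_i\subset T_{i+1}$ is a Gabai Link or a McMillan Link, as defined in \cite{GRW18}. Then $\bigcup T_i$ has the double 3-space property if and only if only finitely many of the pairs are McMillan Links of order at least 2.
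\end{corollary}

{\sc Proof.}
The union is a contractible genus one manifold. A Gabai Link is 1-interlaced by \cite[Lemma 3.2]{GRW18}; take one meridional disk from each of the two sets $A$ and $B$ in that lemma. A McMillan Link of order 1 is a Whitehead Link, which is a Gabai Link of order 1.

In a McMillan Link of order $n$, the inner torus lifts to the inner torus of a Whitehead Link in the $n$-fold cover of the outer torus \cite[Section 5]{GRW18}. The lift of a core is null-homotopic there and meets every meridional disk. Two disjoint meridional disks of the outer torus lift to a system with interlacing number $n$. By Lemma \ref{Walk}, they have interlacing number at least $2n-1$ on every core of the inner torus. So the link is not 1-interlaced when $n\ge2$. Now apply Theorem \ref{GenusOne}.
\qed

\section{Questions}

Theorem \ref{Main} reduces the double 3-space property to the existence of a cover by two open cells. In genus one, Theorem \ref{GenusOne} converts this into a condition on single links. We leave two questions open.

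\begin{question}
For a contractible open 3-manifold given as an ascending union of handlebodies of higher genus, can the existence of a cover by two open cells be expressed by an interlacing condition on the handlebodies?
\end{question}

\begin{question}
Is there an algorithm that decides whether a given pair of solid tori is 1-interlaced?
\end{question}

\begin{thebibliography}{GRW18}

\bibitem[AS89]{AS89} F. D. Ancel and M. P. Starbird, \emph{The shrinkability of Bing-Whitehead decompositions}, Topology \textbf{28} (1989), 291--304.

\bibitem[Bro61]{Bro61} M. Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem[Gab11]{Gab11} D. Gabai, \emph{The Whitehead manifold is a union of two Euclidean spaces}, J. Topol. \textbf{4} (2011), 529--534.

\bibitem[GRW18]{GRW18} D. J. Garity, D. D. Repov\v{s} and D. G. Wright, \emph{Contractible 3-manifolds and the double 3-space property}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2039--2055; arXiv:1711.05043.

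\bibitem[Gla66]{Gla66} L. C. Glaser, \emph{Intersections of combinatorial balls and of Euclidean spaces}, Trans. Amer. Math. Soc. \textbf{122} (1966), 311--320.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes, Cornell University.

\bibitem[Hem76]{Hem76} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[Jac80]{Jac80} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem[KP14]{KP14} D. Kasprowski and M. Powell, \emph{Shrinking of toroidal decomposition spaces}, Fund. Math. \textbf{227} (2014), 271--296; arXiv:1307.0154.

\bibitem[MT07]{MT07} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem[OS69]{OS69} R. P. Osborne and J. L. Stern, \emph{Covering manifolds with cells}, Pacific J. Math. \textbf{30} (1969), 201--207.

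\bibitem[RS82]{RS82} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1982.

\bibitem[Spa18]{Spa18} P. Sparks, \emph{The double $n$-space property for contractible $n$-manifolds}, Algebr. Geom. Topol. \textbf{18} (2018), 2131--2149.

\bibitem[Wri89]{Wri89} D. G. Wright, \emph{Bing-Whitehead Cantor sets}, Fund. Math. \textbf{132} (1989), 105--116.

\end{thebibliography}

\end{document}
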